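\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LS}{\textup{(LS)$_\ast$}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Systems with partially VMO coefficients]
{Elliptic and parabolic systems with partially VMO coefficients and general boundary conditions}
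\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider elliptic and parabolic systems of order $2m$ in nondivergence form, on the whole space and on the half space with general boundary conditions. The leading coefficients are merely measurable in the normal variable and have vanishing mean oscillation in the other variables. We prove that the problem is well posed in weighted $L_p(L_q)$-spaces if and only if certain ordinary differential equations, obtained by blowing up the coefficients, have no nonzero bounded solutions. For VMO coefficients this is ellipticity together with the Lopatinskii--Shapiro condition. In general it is a stronger requirement. For symmetric second-order systems it holds for all such coefficients exactly when the ellipticity ratio is less than $3+2\sqrt2$, and for complex second-order elliptic equations exactly when the angle of ellipticity is less than $\pi/4$. It can fail for real equations of every order $2m\ge4$. This answers a question of Dong on systems with partially VMO coefficients.
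\end{abstract}

\maketitle

\section{Introduction}

Linear $L_p(L_q)$-estimates are a standard starting point for nonlinear problems, and their scope depends on how little smoothness they require of the coefficients. Layered media are a basic test case: the coefficients are regular along the layers and can be arbitrarily rough across them.

In this paper we determine when such estimates hold for the system
\begin{equation}\label{eq:problem}
\begin{dcases}
u_t+(A+\lambda)u=f&\text{in }\R\times\Omega,\\
B_ju=0&\text{on }\R\times\partial\Omega,\quad j=1,\dots,mN,
\end{dcases}
\end{equation}
and for its elliptic counterpart. Here $\Omega$ is $\R^d$ or $\R^d_+=\{x_1>0\}$, the unknown $u$ takes values in $\C^N$, the operator $A$ has order $2m$ and is in nondivergence form, and the $B_j$ have constant coefficients and order less than $2m$. The leading coefficients of $A$ are \emph{partially VMO}: they are merely measurable in $x_1$ and have vanishing mean oscillation in the remaining variables.

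Two lines of research lead to this problem.

The first concerns general boundary conditions. For continuous coefficients, the estimates are governed by ellipticity and the Lopatinskii--Shapiro condition; see Agmon, Douglis, and Nirenberg \cite{ADN} and Denk, Hieber, and Pr\"uss \cite{DHP,DHP07}. Dong and Gallarati \cite{DG} proved weighted mixed-norm estimates under these conditions for coefficients which are VMO in all variables. In \cite{DG2} they also treated variable boundary coefficients and domains. The VMO condition excludes even a single jump across a hyperplane.

The second concerns discontinuous coefficients. The VMO theory goes back to Chiarenza, Frasca, and Longo \cite{CFL}. Krylov \cite{Kr07} gave an approach by mean oscillation estimates, which Dong and Kim extended to higher-order systems and to weights \cite{DK11,DK18}. For real second-order equations, Kim and Krylov \cite{KK,KKpar} found that no regularity is needed in one space variable; see \cite{Kr09,D12} for extensions, including the full range $1<p<\infty$. In \emph{divergence form} the same is true for strongly elliptic systems of any order \cite{DK11b}. With roughness in two variables the estimates fail in general for $p\ne2$ \cite{DK14,DL}. The nondivergence results use the maximum principle or a hidden divergence structure, and neither is available for general systems. The $W^2_p$ and $W^{1,2}_p$ theory of nondivergence systems with partially VMO coefficients is stated as an open problem in Dong's survey \cite[Section~3]{D20}.

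We solve this problem, for systems of any order and with general boundary conditions. Divide the system by the coefficient of $D_1^{2m}$, magnify the coefficients around a sequence of points, and pass to a weak limit. The limit depends on $x_1$ only, so the Fourier transform in the other variables gives a system of ordinary differential equations. We say that \LS{} holds if none of these systems has a nonzero bounded solution, subject to the boundary conditions when the points lie on the boundary. The main result can be summarized as follows.

\begin{theorem}\label{thm:intro}
Suppose that the leading coefficients are partially VMO and that the structural assumptions \textup{(A)} and \textup{(B)} of Section \ref{sec:main} hold. The unweighted a priori estimate for \eqref{eq:problem} holds for one exponent if and only if \LS{} holds. In that case, for all $p,q\in(1,\infty)$, all Muckenhoupt weights, and all large $\lambda$, the problem is uniquely solvable and
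\[
\|u_t\|_{\bL}+\sum_{|\alpha|\le2m}\lambda^{1-\frac{|\alpha|}{2m}}\|D^\alpha u\|_{\bL}\le C\|f\|_{\bL},
\qquad \bL=L_p(\R,\omega_1;L_q(\Omega,\omega_2)).
\]
\end{theorem}

The precise statement, which includes the elliptic case, is Theorem \ref{thm:main}. In contrast with the divergence case, \LS{} does not follow from strong ellipticity. For instance, there is no $W^2_p$-estimate, for any $p$, for the operator
\begin{equation}\label{eq:example}
\begin{pmatrix}3&s\\ s&1\end{pmatrix}u_{x_1x_1}+\begin{pmatrix}1&s\\ s&3\end{pmatrix}u_{x_2x_2},
\qquad s=\sgn\sin\frac1{x_1-1}.
\end{equation}
Its ellipticity ratio is $3+2\sqrt2$. We show that every smaller ratio gives the estimates for all $p$ and in all dimensions (Theorem \ref{thm:sharp}). We also find the sharp angle for complex second-order elliptic equations, and we show that the theorem of Kim and Krylov has no analogue for real equations of higher order (Theorem \ref{thm:higher}).

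The usual method freezes the coefficients on a cylinder and solves the frozen problem. Here the frozen problem need not be well posed, because \LS{} is not preserved by averaging. We instead freeze the coefficients separately for each tangential frequency, at the scale of that frequency. The error is a square function of commutators, and the key step is a mean oscillation estimate for it (Lemma \ref{lem:comm}). The same estimate applies to the adjoint problem, which gives existence without deforming $A$ to a model operator.

Several ingredients are classical in other settings. Characterizing invertibility by the absence of bounded solutions of limit equations is familiar from exponential dichotomies \cite{SS} and limit operators \cite{RRS}. The commutator estimate is modeled on \cite{CRW,CFL}. The computation below the threshold $3+2\sqrt2$ is of Cordes type \cite{Tal}, and \eqref{eq:example} uses the averaging rule for laminates \cite{Tar}.

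We restrict ourselves to flat boundaries, to boundary operators with constant coefficients, and to a fixed direction of measurability. As in \cite{DG}, the coefficients are VMO in time.

Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:main} contains the assumptions and the main results. The frozen problems are studied in Section \ref{sec:ode} and the mean oscillation estimates are proved in Section \ref{sec:moe}. We obtain the a priori estimates and existence in Section \ref{sec:proof}, the necessity of \LS{} in Section \ref{sec:nec}, and the sharp thresholds in Section \ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $d\ge2$ and $m,N\ge1$. We write $x=(x_1,x')$, $\alpha=(\alpha_1,\alpha')$, and $D=-i(\partial_1,\dots,\partial_d)$. Let $\Omega=I\times\R^{d-1}$, where $I=\R$ or $I=\R_+$. If $I=\R$, all boundary conditions and boundary terms are to be omitted.

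The two cases are treated together. In the \emph{parabolic case} we put
\[
\cO=\R\times\Omega,\qquad n=d+2m,\qquad \cZ=\{z\in\C:\re z\ge0\}.
\]
The tangential variable is $Y=(t,x')$, with dual variable $\eta=(\tau,\xi)$, and points are written $X=(x_1,Y)$. In the \emph{elliptic case}, $t$, $\tau$, and $u_t$ are deleted everywhere, and $\cO=\Omega$, $n=d$, $\cZ=[0,\infty)$. Set
\[
|X|=\max\{|t|^{\frac1{2m}},|x_1|,|x'|\},\qquad
|(\xi,z)|=(|z|^2+|\xi|^{4m})^{\frac1{4m}},\qquad |\eta|=|(\xi,i\tau)|.
\]
The ball of radius $r$ in the metric $|X-\tilde X|$ is the cylinder $Q_r(X)=(x_1-r,x_1+r)\times Q_r'(Y)$. The average of $g$ over $Q$ is $(g)_Q$. The maximal and sharp functions are
\[
\cM g(X)=\sup_{Q\ni X}(|g|)_Q,\qquad g^\sharp(X)=\sup_{Q\ni X}(|g-(g)_Q|)_Q,
\]
and $\cM_sg=(\cM|g|^s)^{1/s}$. Functions on $\cO$ are extended by zero, while coefficients and weights are extended evenly in $x_1$.

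\subsection{$A_p$-weights and function spaces}
Let $p,q\in(1,\infty)$, and let $\omega_1\in A_p(\R)$ and $\omega_2\in A_q(\R^d)$ be Muckenhoupt weights. Put $\bL=L_p(\R,\omega_1;L_q(\R^d,\omega_2))$, or $\bL=L_q(\R^d,\omega_2)$ in the elliptic case. The dual $\bL'$ with respect to the unweighted pairing is a space of the same kind. A constant is said to depend on $\bL$ if it depends on $d,m,p,q$ and the Muckenhoupt constants of the weights.

Let $\bW$ be the space of functions $u$ on $\cO$ such that $u_t$ and $D^\alpha u$, $|\alpha|\le2m$, belong to $\bL$. Let $\bW_B$ be the closed subspace on which $B_ju|_{x_1=0}=0$ for all $j$.

\begin{theorem}[{\cite[Corollaries 2.6 and 2.7]{DK18}}]\label{thm:HL}
For $g\in\bL$ we have $\|\cM g\|_\bL\le C\|g\|_\bL$ and $\|g\|_\bL\le C\|g^\sharp\|_\bL$, with $C$ depending only on $\bL$.
\end{theorem}

By the self-improvement of the $A_p$ condition, we can fix $1<s_1<s_2<2$, depending on $\bL$, such that $\cM_{s_2}$ is bounded on $\bL$ and on $\bL'$. Since $(1+|X|)^{-n}\le C\cM1_{Q_1(0)}$, we also have
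\begin{equation}\label{eq:decay}
(1+|X|)^{-n}\in\bL\cap\bL'.
\end{equation}

\subsection{Tangential Littlewood--Paley decomposition}
Given $\lambda>0$, let $r_j=2^{-j}\lambda^{-1/(2m)}$ for $j\ge0$. Fix a smooth $\varphi:[0,\infty)\to[0,1]$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Let $\Delta_j$ and $\tilde\Delta_j$ be the Fourier multipliers in $Y$ with symbols
\begin{align*}
\varphi_0&=\varphi(r_0|\eta|),&\varphi_j&=\varphi(r_j|\eta|)-\varphi(2r_j|\eta|)\quad(j\ge1),\\
\tilde\varphi_0&=\varphi(r_0|\eta|/2),&\tilde\varphi_j&=\varphi(r_j|\eta|/2)-\varphi(4r_j|\eta|)\quad(j\ge1).
\end{align*}
Then $\sum_j\varphi_j=1$, $\varphi_j\tilde\varphi_j=\varphi_j$, and
\begin{equation}\label{eq:support}
1/4\le r_j|(\xi,\lambda+i\tau)|\le5\quad\text{on the support of }\tilde\varphi_j.
\end{equation}
Let $P_r$ be convolution, in all variables, with
\[
k_r(X)=r^{-n}(1+|X|/r)^{-n-1},
\]
and write $P_j=P_{r_j}$. The triangle inequality gives
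\begin{equation}\label{eq:slow}
k_r(X)\le(1+|X-\tilde X|/r)^{n+1}k_r(\tilde X).
\end{equation}
Hence $P_r|g|(X_0)\le C\cM g(X)$ whenever $|X-X_0|\le r$. By \eqref{eq:slow}, Jensen's inequality, and the rapid decay of the kernel of $\Delta_j$,
\begin{equation}\label{eq:PD}
P_j|\Delta_jg|^s\le CP_j|g|^s,\qquad 1\le s\le2.
\end{equation}
Define the square function
\[
S_sg=\Big(\sum_{j\ge0}(P_j|\Delta_jg|^s)^{2/s}\Big)^{1/2}.
\]
For $1\le s<\sigma<2$ we have the unweighted bound
\begin{equation}\label{eq:LP}
\|S_sg\|_{L_\sigma}\le C\Big\|\Big(\sum_j|\Delta_jg|^2\Big)^{1/2}\Big\|_{L_\sigma}\le C\|g\|_{L_\sigma}.
\end{equation}
The first inequality is the Fefferman--Stein maximal inequality in $L_{\sigma/s}(\ell_{2/s})$ (see \cite{Stein}). The second is the anisotropic Littlewood--Paley inequality in $Y$, applied for each $x_1$. By scaling, the constants do not depend on $\lambda$. All of this remains true with $\tilde\Delta_j$ in place of $\Delta_j$, and we denote the corresponding square function by $\tilde S_s$.

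\section{Assumptions and main results}\label{sec:main}

\subsection{Assumptions on $A$ and $B_j$}
Let
\[
A=\sum_{|\alpha|\le2m}a_\alpha(X)D^\alpha,\qquad B_j=\sum_{|\beta|=m_j}b_{j\beta}D^\beta,\quad j=1,\dots,mN,
\]
where the $a_\alpha$ are complex $N\times N$ matrices, the $b_{j\beta}$ are constant row vectors, and $m_j<2m$. Write $a_*$ for the coefficient of $D_1^{2m}$. For a function $v(x_1)$ put $Jv=(v,D_1v,\dots,D_1^{2m-1}v)$, and define the $mN\times2mN$ matrix $\bB(\xi)$ by $\bB(\xi)Jv=(B_j(D_1,\xi)v)_j$. We always assume the following.

\begin{enumerate}
\item[\textbf{(A)}] The $a_\alpha$ are measurable, $|a_\alpha|\le K$, and $\re\langle a_*\zeta,\zeta\rangle\ge\delta|\zeta|^2$ for all $\zeta\in\C^N$, where $K,\delta>0$.
\item[\textbf{(B)}] The matrix $\bB(0)$ has rank $mN$.
\end{enumerate}

Assumption (A) is implied by boundedness and the Legendre--Hadamard condition, and (B) is implied by the classical Lopatinskii--Shapiro condition with parameter. By homogeneity the rank of $\bB(s\xi)$ does not depend on $s>0$. Letting $s\to0$, we see that it equals $mN$ for every $\xi$. Thus $\bB(\xi)$ has a smooth right inverse $\mathbf R(\xi)$.

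For $|\alpha|=2m$, let $a_\alpha^{r,Y}(x_1)$ be the average of $a_\alpha(x_1,\cdot)$ over $Q_r'(Y)$. Let $A^{r,Y}=\sum_{|\alpha|=2m}a_\alpha^{r,Y}D^\alpha$ and
\[
a^\sharp_R=\sup_{r\le R}\ \sup_{X=(x_1,Y)}\ \sum_{|\alpha|=2m}\big(|a_\alpha-a_\alpha^{r,Y}|\big)_{Q_r(X)}.
\]
The leading coefficients are \emph{partially VMO} if $a_R^\sharp\to0$ as $R\to0$. If they depend on $x_1$ only, then $a_R^\sharp=0$.

The \emph{normalized coefficients} $c$ are the collection
\[
c_0=a_*^{-1},\qquad c_\alpha=a_*^{-1}a_\alpha\quad(|\alpha|=2m,\ \alpha_1<2m).
\]
We form $c^{r,Y}(x_1)$ from $a^{r,Y}$ by the same formulas. By (A), $c$ and $c^{r,Y}$ are bounded and $|c-c^{r,Y}|\le C|a-a^{r,Y}|$. Since $a^{r,Y}-a^{\kappa r,Y}$ is the average of $a-a^{\kappa r,Y}$ over $Q_r'(Y)$, it follows that
\begin{equation}\label{eq:osc}
\big(|c-c^{r,Y}|\big)_{Q_{\kappa r}(X)}\le C\kappa^na^\sharp_{\kappa r},\qquad\kappa\ge1.
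\end{equation}
For normalized coefficients $\bar c$ depending only on $x_1$, set
\[
\ell_{\bar c}(\xi,z)v=D_1^{2m}v+\sum_{|\alpha|=2m,\ \alpha_1<2m}\bar c_\alpha\,\xi^{\alpha'}D_1^{\alpha_1}v+z\,\bar c_0v.
\]

Take $\varrho_k\downarrow0$ and points $(h_k,Y_k)\in\overline\cO$, and consider the bounded sequence
\begin{equation}\label{eq:blow}
c^k(x_1)=c^{\varrho_k,Y_k}(h_k+\varrho_kx_1).
\end{equation}
If $I=\R$, or if $h_k/\varrho_k\to\infty$, a weak$^*$ limit of $c^k$ in $L_\infty(\R)$ is called an \emph{interior limit}. If $I=\R_+$ and $h_k=0$, a weak$^*$ limit in $L_\infty(\R_+)$ is called a \emph{boundary limit}.

\begin{enumerate}
\item[\textbf{(LS)$_\ast$}] Let $(\xi,z)\in\R^{d-1}\times\cZ$ be nonzero. For every interior limit $\bar c$, the equation $\ell_{\bar c}(\xi,z)v=0$ has no nonzero solution in $W^{2m}_\infty(\R)$. For every boundary limit $\bar c$, it has no nonzero solution in $W^{2m}_\infty(\R_+)$ with $\bB(\xi)Jv(0)=0$.
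\end{enumerate}

\begin{example}
(i) If the leading coefficients are VMO in all variables, every limit is constant. The first half of \LS{} is then ellipticity with parameter for the limits, and the second half is the Lopatinskii--Shapiro condition.

(ii) Let $I=\R$, and let the coefficients be constant on each side of $\{x_1=0\}$. Then \LS{} says that both operators are elliptic with parameter, and that decaying solutions on the two half lines have the same value of $Jv(0)$ only if they vanish.
\end{example}

The quantitative form of \LS{} is the following condition, which involves constants $C_0,R_0>0$.

\begin{enumerate}
\item[\textbf{(H)}] For all $r\le R_0$, all $Y$, all $(\xi,z)\in\R^{d-1}\times\cZ$ with $1/8\le r|(\xi,z)|\le8$, and all $v\in W_2^{2m}(I)$ with $\bB(\xi)Jv(0)=0$,
\[
\sum_{l=0}^{2m}r^{l-2m}\|D_1^lv\|_{L_2(I)}\le C_0\|zv+A^{r,Y}(x_1,D_1,\xi)v\|_{L_2(I)}.
\]
\end{enumerate}
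Note that $A^{r,Y}$ is tested only at frequencies comparable to $1/r$.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Assume \textup{(A)} and \textup{(B)}, and let the leading coefficients be partially VMO. In both the parabolic and the elliptic case, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item Condition \LS{} holds.
\item For some $q\in(1,\infty)$ and some $C$, with $\bL=L_q$, we have for all $\lambda\ge0$ and $u\in\bW_B$
\begin{equation}\label{eq:adn}
\|u_t\|_{L_q}+\lambda\|u\|_{L_q}+\|D^{2m}u\|_{L_q}\le C\|u_t+(A+\lambda)u\|_{L_q}+C\|u\|_{L_q}.
\end{equation}
\item For every space $\bL$ there are $\lambda_0,C>0$ such that, for $\lambda\ge\lambda_0$ and $f\in\bL$, problem \eqref{eq:problem} has a unique solution $u\in\bW_B$, and
\begin{equation}\label{eq:est}
\|u_t\|_\bL+\sum_{|\alpha|\le2m}\lambda^{1-\frac{|\alpha|}{2m}}\|D^\alpha u\|_\bL\le C\|f\|_\bL.
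\end{equation}
\end{enumerate}
\end{theorem}

Under (H) the oscillation only needs to be small.

\begin{theorem}\label{thm:quant}
Assume \textup{(A)}, \textup{(B)}, and \textup{(H)}, and fix $\bL$. There are $\rho,C>0$, depending only on $\bL$, $N$, $\delta$, $K$, $C_0$, and the $B_j$, and $\lambda_0>0$, depending also on $R_0$, with the following property. If $a^\sharp_{R_0}\le\rho$, then for $\lambda\ge\lambda_0$ and $f\in\bL$ problem \eqref{eq:problem} has a unique solution $u\in\bW_B$, and \eqref{eq:est} holds.
\end{theorem}

We now ask when ellipticity is enough. We say that $A$ \emph{has no $L_q$-estimate} if \eqref{eq:adn} with $\lambda=0$ fails on $C_0^\infty(\cO)$ for every $C$. This is then so in the elliptic case and in the parabolic case for all the examples below.

\begin{theorem}\label{thm:sharp}
Let $m=1$ and let $a^{ij}D_iD_j$ be the principal part of $A$. If $\Omega=\R^d_+$, impose either $u=0$ or $D_1u=0$ on the boundary.
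\begin{enumerate}[\upshape(i)]
\item Suppose that the $dN\times dN$ matrix $(a^{ij})$ is real and symmetric, with eigenvalues in $[1,\Lambda]$. If $\Lambda<3+2\sqrt2$, then \textup{(H)} holds for every $R_0$, with $C_0=C_0(\Lambda)$, in the elliptic and the parabolic case. Hence Theorem \ref{thm:quant} applies. If $\Lambda=3+2\sqrt2$ and $N\ge2$, there is such an operator, with coefficients depending only on $x_1$, which has no $L_q$-estimate for any $q\in(1,\infty)$.
\item Consider the elliptic case with $N=1$. Suppose that $\re(a^{ij}\zeta_i\zeta_j)\ge\delta|\zeta|^2$ and $|\arg(a^{ij}\zeta_i\zeta_j)|\le\theta$ for $\zeta\in\R^d\setminus\{0\}$. If $\theta<\pi/4$, then \textup{(H)} holds for every $R_0$, with $C_0=C_0(d,\delta,K,\theta)$. If $\theta=\pi/4$, there is such an operator, with coefficients depending only on $x_1$, which has no $L_q$-estimate for any $q\in(1,\infty)$.
\end{enumerate}
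\end{theorem}

\begin{theorem}\label{thm:higher}
Let $N=1$, $m\ge2$, and $d\ge2$. There is a uniformly elliptic operator $A=\sum_{|\alpha|=2m}a_\alpha(x_1)D^\alpha$, with real coefficients taking finitely many values, which has no $L_q$-estimate for any $q\in(1,\infty)$.
\end{theorem}

\section{The frozen problems}\label{sec:ode}

We first pass from \LS{} to (H).

\begin{lemma}\label{lem:compact}
Under \textup{(A)} and \textup{(B)}, condition \LS{} implies \textup{(H)} for some $C_0$ and $R_0$.
\end{lemma}

\begin{proof}
Let $\cS=\{(\xi,z)\in\R^{d-1}\times\cZ:1/8\le|(\xi,z)|\le8\}$. Suppose that (H) fails for all $C_0$ and $R_0$. After rescaling we obtain $\varrho_k\to0$, points $Y_k$, parameters $(\xi_k,z_k)\to(\xi,z)$ in $\cS$, and functions $v_k$ such that
\[
\bB(\xi_k)Jv_k(0)=0,\qquad\|v_k\|_{W_2^{2m}(I)}=1,\qquad\|\ell_kv_k\|_{L_2(I)}\le\eps_k^2,\qquad\eps_k\to0.
\]
Here $\ell_k=\ell_{c^k}(\xi_k,z_k)$, and $c^k$ is given by \eqref{eq:blow} with $h_k=0$.

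Fix $k$. For integers $l$ with $(l,l+1)\subset I$, let $E_l$ be the $W^{2m}_2$-norm of $v_k$ on $(l,l+1)$, and let $F_l$ be the $L_2$-norm of $\ell_kv_k$ there. Put $E_l^*=\sup_{l'}e^{-\eps_k|l-l'|}E_{l'}$, and define $F_l^*$ likewise. Then $\sum_l(E_l^*)^2\ge1$ and $\sum_l(F_l^*)^2\le C\eps_k^3$. So there is an $l$ with $F_l^*\le C\eps_kE_l^*$ and $E_l^*>0$. Choose $l_k$ with $e^{-\eps_k|l-l_k|}E_{l_k}\ge E_l^*/2$. By the triangle inequality, for all $l'$,
\begin{equation}\label{eq:concentration}
E_{l'}\le2e^{\eps_k|l'-l_k|}E_{l_k},\qquad F_{l'}\le C\eps_ke^{\eps_k|l'-l_k|}E_{l_k}.
\end{equation}

Pass to a subsequence. If $I=\R$ or $l_k\to\infty$, let $w_k=v_k(l_k+\cdot)/E_{l_k}$. The translated coefficients then converge to an interior limit $\bar c$. Otherwise we may assume that $l_k$ is constant, and we let $w_k=v_k/E_{l_k}$. The coefficients then converge to a boundary limit $\bar c$.

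By \eqref{eq:concentration}, a subsequence of $w_k$ converges to some $w$, locally in $C^{2m-1}$ and locally weakly in $W_2^{2m}$. The $W^{2m}_2$-norm of $w$ on each interval $(l,l+1)$ is at most $2$. The variable coefficients multiply only derivatives of order less than $2m$, so $\ell_{\bar c}(\xi,z)w=0$. Hence $w\in W^{2m}_\infty$, and in the second case $\bB(\xi)Jw(0)=0$. By \LS{}, $w=0$. The equation and \eqref{eq:concentration} now give $D_1^{2m}w_k\to0$ locally in $L_2$. This contradicts the normalization of $w_k$.
\end{proof}

Next we construct the Green's function at unit scale. Constants in the rest of this section depend only on $d,m,N,\delta,K,C_0$, and the $B_j$.

\begin{lemma}\label{lem:green}
Suppose that the inequality in \textup{(H)} holds with $r=1$ at a point $Y$, and let $\ell=\ell_{c^{1,Y}}(\xi,z)$. For $(\xi,z)\in\cS$, $f\in L_2(I)$, and $h\in\C^{mN}$, the problem $\ell v=f$, $\bB(\xi)Jv(0)=h$ has a unique solution in $W_2^{2m}(I)$. It is given by
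\[
v(x_1)=\int_I\Gamma(x_1,y;\xi,z)f(y)\,dy+\Psi(x_1;\xi,z)h.
\]
There is $\eps>0$ such that $\Gamma$ and $\Psi$ extend holomorphically to the complex $\eps$-neighborhood of $\cS$ and satisfy there
\[
|D_1^l\Gamma(x_1,y)|\le Ce^{-\eps|x_1-y|},\qquad|D_1^l\Psi(x_1)|\le Ce^{-\eps x_1},\qquad l\le2m-1.
\]
\end{lemma}

\begin{proof}
Define $T(\xi,z):W_2^{2m}(I)\to L_2(I)\times\C^{mN}$ by $Tv=(\ell v,\bB(\xi)Jv(0))$. Subtracting from $v$ a smooth function with jet $\mathbf R(\xi)\bB(\xi)Jv(0)$ at $0$, we get from (H) that $\|v\|_{W_2^{2m}}\le C\|Tv\|$ on $\cS$.

At $(\xi,z)=(0,1)$ we have $\ell=D_1^{2m}+c_0^{1,Y}$, and $c_0^{1,Y}$ is uniformly accretive by (A). By the Lax--Milgram lemma, $\ell$ together with the Dirichlet data $(D_1^lv(0))_{l<m}$ is an isomorphism. The operator $T(0,1)$ differs from this one by an operator of finite rank, so it has index zero. Being injective, it is invertible. Since $\cS$ is path connected, the method of continuity shows that $T$ is invertible on $\cS$, with uniformly bounded inverse.

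For $y\in\bar I$ let $\vartheta(x_1)=(1+(x_1-y)^2)^{1/2}$. Conjugating $T$ by $e^{\eps\vartheta}$ changes it by $O(\eps)$ in norm, uniformly in $y$. So does moving $(\xi,z)$ by at most $\eps$ in $\C^{d-1}\times\C$. Thus, for small $\eps$, the inverse $T^{-1}$ is holomorphic in the $\eps$-neighborhood of $\cS$, and for $v=T^{-1}(f,h)$
\begin{equation}\label{eq:conj}
\|e^{\eps\vartheta}v\|_{W_2^{2m}}\le C\|e^{\eps\vartheta}f\|_{L_2}+Ce^{\eps\vartheta(0)}|h|.
\end{equation}
Let $G$ be the decaying fundamental solution of $D_1^{2m}+1$ on $\R$, times the identity matrix. The jet $JG$ is bounded and decays exponentially, and we take $\eps$ below its decay rate. Put $\Psi=T^{-1}(0,\cdot)$ and
\[
\Gamma(\cdot,y)=G(\cdot-y)-T^{-1}\big((\ell-D_1^{2m}-1)G(\cdot-y),\ \bB(\xi)JG(-y)\big).
\]
The operator $\ell-D_1^{2m}-1$ has order less than $2m$. So \eqref{eq:conj} and the Sobolev embedding give the stated bounds. The formula for $v$ follows by applying $T$ to $G*f$.
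\end{proof}

For $\lambda>0$, let $Vu$ be the vector with components
\[
u_t,\qquad\lambda^{1-\frac{|\alpha|}{2m}}D^\alpha u\quad(|\alpha|\le2m,\ \alpha_1<2m).
\]
We regard $c$ as a matrix acting on $Vu$, by $cVu=c_0(u_t+\lambda u)+\sum c_\alpha D^\alpha u$. Then
\begin{equation}\label{eq:L}
\cL u:=a_*^{-1}\Big(u_t+\lambda u+\sum_{|\alpha|=2m}a_\alpha D^\alpha u\Big)=D_1^{2m}u+cVu.
\end{equation}

\begin{lemma}\label{lem:kernel}
Assume \textup{(H)} and let $r_0\le R_0$. Fix $j\ge0$ and $Y_0$, and set $\cL^\circ u=D_1^{2m}u+c^{r_j,Y_0}Vu$. There is an integral operator $\cK$ on $\cO$ which commutes with $\Delta_j$, has kernel bounded by $Ck_{r_j}(X-\tilde X)$, and has the following properties.
\begin{enumerate}[\upshape(a)]
\item For every $u\in\bW_B$ we have $\Delta_jVu=\cK\Delta_j\cL^\circ u$.
\item For every $g\in C_0^\infty(\cO)$ there is $u\in\bW_B$ with $\cL^\circ u=\Delta_jg$ and $Vu=\cK\Delta_jg$.
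\end{enumerate}
\end{lemma}

\begin{proof}
By scaling we may assume $r_j=1$, so that $\lambda\le1$. The Fourier transform in $Y$ turns $\cL^\circ$ into $\ell(\xi,\lambda+i\tau)$. It turns each component of $V$ into $\pi(\eta)D_1^l$, where $l\le2m-1$ and $\pi$ is a monomial with coefficient of modulus at most $1$. Let the corresponding component of $\cK$ be the operator whose kernel is the inverse Fourier transform in $\eta$ of
\[
\tilde\varphi_j(\eta)\pi(\eta)D_1^l\Gamma(x_1,\tilde x_1;\xi,\lambda+i\tau),
\]
evaluated at $Y-\tilde Y$. By \eqref{eq:support}, Lemma \ref{lem:green}, and Cauchy's estimates, all $\eta$-derivatives of this symbol are $O(e^{-\eps|x_1-\tilde x_1|})$. So the kernel is $O((1+|X-\tilde X|)^{-M})$ for every $M$. Replacing $\Gamma$ by $\Psi$, we get a boundary operator $\cK_\partial$ whose kernel is also rapidly decreasing.

For $u\in C_0^\infty(\overline\cO)$, Lemma \ref{lem:green} gives
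\[
\Delta_jVu=\cK\Delta_j\cL^\circ u+\cK_\partial\Delta_j\big((B_iu)_i|_{x_1=0}\big).
\]
Consider the space of all $u$ such that $u_t$ and $D^\alpha u$, $|\alpha|\le2m$, are integrable against $(1+|X|)^{-n}$. Each term above is continuous from this space to $L_{1,\mathrm{loc}}$, and $C_0^\infty(\overline\cO)$ is dense in it. By \eqref{eq:decay} it contains $\bW$. This proves (a).

For (b), define $u$ by $\hat u=\varphi_j\int_I\Gamma\hat g\,dy$. It satisfies the boundary conditions and the two identities. The functions $Vu$ and $D_1^{2m}u=\Delta_jg-c^{r_j,Y_0}Vu$ are bounded and rapidly decreasing. Hence $u\in\bW_B$ by \eqref{eq:decay}.
\end{proof}

\section{Mean oscillation estimates for square functions and commutators}\label{sec:moe}

The operators $\Delta_j$ act on each hyperplane $x_1=\mathrm{const}$, but we have no control of the weights or of the oscillation of $c$ on a single hyperplane. This is why the averages $P_j$ are built into $S_s$. In this section constants depend only on $\bL$, $N$, and a bound for $|c|$ and $|c^{r,Y}|$.

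Let $S_s^rg$ be defined as $S_sg$, with the sum restricted to $r_j\le r$.

\begin{lemma}\label{lem:square}
Let $1\le s<\sigma<2$ and $Q=Q_r(X_0)$. Then
\begin{equation}\label{eq:high}
\big((S_s^rg)^\sigma\big)_Q\le C(s,\sigma)P_r|g|^\sigma(X_0).
\end{equation}
Moreover, $\|S_sg\|_\bL\le C\|g\|_\bL$ for $s\in\{1,s_1\}$. The same holds for $\tilde S_s$, and with $\bL'$ in place of $\bL$.
\end{lemma}

\begin{proof}
Write $g=g_1+g_2$ with $g_1=g1_{Q_{2r}(X_0)}$. The contribution of $g_1$ to \eqref{eq:high} is controlled by \eqref{eq:LP}. If $r_j\le r\le|X|$, then $k_{r_j}(X)\le C(r_j/r)k_r(X)$. So, by \eqref{eq:PD} and \eqref{eq:slow},
\[
P_j|\Delta_jg_2|^s\le C(r_j/r)P_r|g|^s(X_0)\quad\text{on }Q.
\]
Summing over $j$ and using H\"older's inequality, we obtain \eqref{eq:high}.

Now let $H_j=(P_j|\Delta_jg|^s)^{1/s}$ with $s\in\{1,s_1\}$. If $r_j>r$ and $X\in Q$, then \eqref{eq:slow} and \eqref{eq:PD} give
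\begin{equation}\label{eq:low}
|H_j(X)-H_j(X_0)|\le C(r/r_j)H_j(X_0)\le C(r/r_j)\inf_Q\cM_{s_2}g.
\end{equation}
On $Q$, the function $S_sg$ differs from the constant $(\sum_{r_j>r}H_j(X_0)^2)^{1/2}$ by at most
\[
S_s^rg+\sum_{r_j>r}|H_j-H_j(X_0)|.
\]
Thus \eqref{eq:high} with $\sigma=s_2$ and \eqref{eq:low} yield $(S_sg)^\sharp\le C\cM_{s_2}g$. The same bound holds for every finite partial sum, and partial sums belong to $\bL$ because $H_j\le C\cM_{s_2}g$. Theorem \ref{thm:HL} and monotone convergence finish the proof.
\end{proof}

We measure the tangential oscillation of $c$ by
\[
\epsilon=\sup_{r\le r_0}\ \sup_{X=(x_1,Y)}P_r|c-c^{r,Y}|(X),
\]
and assume $\epsilon\le1$. Below, $\gamma$ denotes positive constants depending only on $s_1$ and $s_2$. Let $r\le r_0$ and $|Y-Y_0|\le r$. By H\"older's inequality, \eqref{eq:slow}, and the boundedness of $c$,
\begin{equation}\label{eq:holder}
\big(P_r|(c-c^{r,Y_0})g|^s\big)^{1/s}(X)\le C\epsilon^\gamma\big(P_r|g|^\sigma\big)^{1/\sigma}(X)
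\end{equation}
for $s<\sigma$ in $\{1,s_1,s_2\}$.

The next lemma is the key estimate. Here $[\Delta_j,c]g=\Delta_j(cg)-c\Delta_jg$.

\begin{lemma}\label{lem:comm}
Let $F=\big(\sum_j(P_j|[\Delta_j,c]g|)^2\big)^{1/2}$. Then $\|F\|_\bL\le C\epsilon^\gamma\|g\|_\bL$.
\end{lemma}

\begin{proof}
Let $F_j=P_j|[\Delta_j,c]g|$. Since $F_j\le C\cM g$, we may assume that the sum is finite and $F\in\bL$. By Theorem \ref{thm:HL}, it suffices to prove
\begin{equation}\label{eq:Fsharp}
F^\sharp\le C\epsilon^\gamma\cM(\cM_{s_2}g).
\end{equation}
Functions of $x_1$ commute with $\Delta_j$. Hence, for any $r$ and $Y_0$,
\begin{equation}\label{eq:commid}
[\Delta_j,c]g=\Delta_j(bg)-b\Delta_jg,\qquad b=c-c^{r,Y_0}.
\end{equation}
Fix $Q=Q_r(X_0)$ with $X_0=(x_1^0,Y_0)$. In Steps 1 and 2 we assume $r\le r_0$.

\emph{Step 1: high frequencies.} Let $F^r=(\sum_{r_j\le r}F_j^2)^{1/2}$ and $\beta=\sup_{r_j\le r}P_j|b|$. Let $s_i'$ be the exponent conjugate to $s_i$. By \eqref{eq:commid}, H\"older's inequality, and the boundedness of $b$,
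\[
F^r\le S_1^r(bg)+C\beta^{1/s_1'}S_{s_1}^rg.
\]
By \eqref{eq:high} and \eqref{eq:holder},
\[
\big(S_1^r(bg)\big)_Q\le C\big(P_r|bg|^{s_1}\big)^{1/s_1}(X_0)\le C\epsilon^\gamma\inf_Q\cM_{s_2}g.
\]
On $Q$ we have $\beta\le C\cM(b1_{Q_{2r}(X_0)})+CP_r|b|(X_0)$. The $L_2$-boundedness of $\cM$ therefore gives $(\beta^2)_Q\le C\epsilon$. Since $s_2'<s_1'$, H\"older's inequality and \eqref{eq:high} yield
\[
\big(\beta^{1/s_1'}S_{s_1}^rg\big)_Q\le\big(\beta^{s_2'/s_1'}\big)_Q^{1/s_2'}\big((S_{s_1}^rg)^{s_2}\big)_Q^{1/s_2}\le C\epsilon^\gamma\inf_Q\cM_{s_2}g.
\]
Consequently
\begin{equation}\label{eq:Fhigh}
(F^r)_Q\le C\epsilon^\gamma\inf_Q\cM_{s_2}g.
\end{equation}

\emph{Step 2: low frequencies.} For $r_j>r$, use \eqref{eq:commid} with $b=c-c^{r_j,Y_0}$. By \eqref{eq:PD} and \eqref{eq:holder},
\[
F_j(X_0)\le C\epsilon^\gamma(P_j|g|^{s_2})^{1/s_2}(X_0)\le C\epsilon^\gamma\inf_Q\cM_{s_2}g.
\]
By \eqref{eq:slow}, $|F_j-F_j(X_0)|\le C(r/r_j)F_j(X_0)$ on $Q$. Summing as in Lemma \ref{lem:square} and using \eqref{eq:Fhigh}, we get
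\[
(|F-(F)_Q|)_Q\le C\epsilon^\gamma\inf_Q\cM_{s_2}g.
\]

\emph{Step 3: large cylinders.} If $r>r_0$, cover $Q$ by cylinders of radius $r_0$ which lie in $Q_{3r}(X_0)$ and have bounded overlap. Since $F^{r_0}=F$, applying \eqref{eq:Fhigh} on each of them gives $(F)_Q\le C\epsilon^\gamma(\cM_{s_2}g)_{Q_{3r}(X_0)}$. Together with Step 2, this proves \eqref{eq:Fsharp}.
\end{proof}

\begin{lemma}\label{lem:absorb}
For every $C_1>0$ there are $\epsilon_0,C>0$ with the following property. Let $\epsilon\le\epsilon_0$, and let $f,g\in\bL$ satisfy, for every $j$ and $Y_0$,
\begin{equation}\label{eq:key}
|\Delta_jg|\le C_1P_j|\Delta_jf|+C_1P_j\big|\Delta_j\big((c-c^{r_j,Y_0})g\big)\big|\quad\text{a.e.}
\end{equation}
Then $\|g\|_\bL\le C\|f\|_\bL$. The same is true with $\bL'$ in place of $\bL$ and the adjoint matrices in place of $c$ and $c^{r,Y}$.
\end{lemma}

\begin{proof}
We have
\[
\Delta_j\big((c-c^{r_j,Y_0})g\big)=[\Delta_j,c]g+(c-c^{r_j,Y_0})\Delta_jg.
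\]
Use \eqref{eq:key} and \eqref{eq:holder} at the points with $Y\in Q'_{r_j}(Y_0)$, and let $Y_0$ run through a countable dense set. This gives $|\Delta_jg|\le CH_j$ a.e., where
\[
H_j=P_j|\Delta_jf|+P_j|[\Delta_j,c]g|+\epsilon^\gamma(P_j|\Delta_jg|^{s_1})^{1/s_1}.
\]
By \eqref{eq:slow}, the values of $H_j$ on a cylinder of radius $r_j$ are comparable. Hence $H_j\le CP_jH_j$.

Let $\phi\in C_0^\infty$. Then $\sum_j\Delta_j\phi$ converges to $\phi$ in $\bL'$ by \eqref{eq:decay}. Since $P_j$ is symmetric,
\[
|\langle g,\phi\rangle|\le\sum_j|\langle\Delta_jg,\tilde\Delta_j\phi\rangle|\le C\sum_j\int H_j\,P_j|\tilde\Delta_j\phi|
\le C\Big\|\Big(\sum_jH_j^2\Big)^{1/2}\Big\|_\bL\|\tilde S_1\phi\|_{\bL'}.
\]
Lemmas \ref{lem:square} and \ref{lem:comm} now give $\|g\|_\bL\le C\|f\|_\bL+C\epsilon^\gamma\|g\|_\bL$. For small $\epsilon$ the last term is absorbed. Only the size of $c-c^{r,Y}$ was used, so the argument also proves the last assertion.
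\end{proof}

\section{$L_p(L_q)$-estimates and existence of solutions}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
For $\lambda\ge1$, the lower-order terms of $Au$ are bounded in $\bL$ by $C\lambda^{-1/(2m)}$ times the left-hand side of \eqref{eq:est}. By a Neumann series, it is therefore enough to treat the operator $\cL$ of \eqref{eq:L}.

\emph{Step 1: choice of constants.} Let $C_1$ be the constant in the kernel bound of Lemma \ref{lem:kernel}, and take $\epsilon_0$ from Lemma \ref{lem:absorb}. Let $\kappa\ge1$ and $\lambda\ge(\kappa/R_0)^{2m}$, so that $\kappa r_0\le R_0$. Split the integral defining $P_r|c-c^{r,Y}|(X)$ at the distance $\kappa r$ from $X$. By \eqref{eq:osc},
\[
\epsilon\le C\kappa^{2n}a^\sharp_{R_0}+C\kappa^{-1}.
\]
Choose first $\kappa$ and then $\rho$ so that $a^\sharp_{R_0}\le\rho$ implies $\epsilon\le\epsilon_0$.

\emph{Step 2: the a priori estimate.} Let $u\in\bW_B$. For any $j$ and $Y_0$ we have $\cL^\circ u=\cL u-(c-c^{r_j,Y_0})Vu$. By Lemma \ref{lem:kernel}(a),
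\[
\Delta_jVu=\cK\Delta_j\cL u-\cK\Delta_j\big((c-c^{r_j,Y_0})Vu\big).
\]
This gives \eqref{eq:key} with $g=Vu$ and $f=\cL u$. Hence $\|Vu\|_\bL\le C\|\cL u\|_\bL$. The only derivative missing from $Vu$ is $D_1^{2m}u=\cL u-cVu$. So \eqref{eq:est} follows, and with it uniqueness.

\emph{Step 3: existence.} By Step 2, $\cL(\bW_B)$ is closed in $\bL(\cO)$. Suppose that $Z\in\bL'$ is supported in $\overline\cO$ and that $\langle\cL u,Z\rangle=0$ for all $u\in\bW_B$. Fix $j$, $Y_0$, and $g\in C_0^\infty(\cO)$, and take $u$ from Lemma \ref{lem:kernel}(b). Then
\[
0=\langle\Delta_jg,Z\rangle+\big\langle(c-c^{r_j,Y_0})\Delta_j\cK g,Z\big\rangle.
\]
Since $g$ is arbitrary,
\[
\Delta_jZ=-\cK^*\Delta_j\big((c-c^{r_j,Y_0})^*Z\big).
\]
The kernel of $\cK^*$ obeys the same bound as that of $\cK$. The last assertion of Lemma \ref{lem:absorb}, with $f=0$, gives $Z=0$. Thus $\cL$ is onto.
\end{proof}

\begin{proof}[Proof of \textup{(i)}$\Rightarrow$\textup{(iii)}$\Rightarrow$\textup{(ii)} in Theorem \ref{thm:main}]
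Assume (i). By Lemma \ref{lem:compact}, (H) holds for some $C_0$ and $R_0$, and it remains true when $R_0$ is decreased. The number $\rho$ does not depend on $R_0$, so we can arrange $a^\sharp_{R_0}\le\rho$. Then (iii) follows from Theorem \ref{thm:quant}. If (iii) holds, then \eqref{eq:adn} is immediate for $\lambda\ge\lambda_0$. For $\lambda<\lambda_0$ it follows from the case $\lambda=\lambda_0$.
\end{proof}

\section{Necessity of the \LS{} condition}\label{sec:nec}

The next proposition gives (ii)$\Rightarrow$(i) and completes the proof of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:nec}
Let the leading coefficients be partially VMO and let $q\in(1,\infty)$. If \LS{} fails, then \eqref{eq:adn} fails. If \LS{} fails for an interior limit and $z=0$, then $A$ has no $L_q$-estimate.
\end{proposition}

\begin{proof}
Let $v\ne0$, the limit $\bar c=\lim c^k$, and $(\xi,z)$ violate \LS{}, and write $z=\lambda+i\tau$. Assume \eqref{eq:adn}, and use it with $\lambda\varrho_k^{-2m}$ in place of $\lambda$. Translating $(h_k,Y_k)$ to the origin and rescaling by $\varrho_k$, we get
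\begin{equation}\label{eq:scaled}
\|u_t\|_{L_q}+\lambda\|u\|_{L_q}+\|D^{2m}u\|_{L_q}\le C\|D_1^{2m}u+\hat c^kVu\|_{L_q}+C\varrho_k\sum_{|\alpha|<2m}\|D^\alpha u\|_{L_q}
\end{equation}
for all $u$ satisfying the boundary conditions on the rescaled domain. Here $\hat c^k$ is the rescaled $c$. By \eqref{eq:osc}, $\hat c^k-c^k\to0$ in $L_{1,\mathrm{loc}}$, and this sequence is bounded.

Fix a Schwartz function $\phi\ne0$ with $\hat\phi\in C_0^\infty$, and $\chi\in C_0^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$. For $\eps\in(0,1)$ put
\[
w(Y)=e^{i(\tau t+\xi\cdot x')}\phi(\eps^{2m}t,\eps x').
\]
Let $v_k$ solve $\ell_{c^k}(\xi,z)v_k=0$ with $Jv_k(0)=Jv(0)$. By Gronwall's inequality, compactness, and uniqueness for the initial value problem, $Jv_k\to Jv$ locally uniformly. We test \eqref{eq:scaled} with
\[
u_k=\chi(\eps x_1)v_k(x_1)w(Y)+u^0.
\]

For an interior limit we take $u^0=0$. Then $u_k$ vanishes near the boundary for large $k$. For a boundary limit we take
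\[
u^0=\chi(x_1)\sum_{l=0}^{2m-1}\frac{(ix_1)^l}{l!}g_l(Y),\qquad
(\hat g_l)_l(\tau',\xi')=-\mathbf R(\xi')\bB(\xi')Jv(0)\,\hat w(\tau',\xi').
\]
Then $u_k$ satisfies the boundary conditions. The smooth multiplier $\mathbf R(\xi')\bB(\xi')Jv(0)$ vanishes at $\xi'=\xi$, so it is a combination of the components of $\xi'-\xi$ with smooth coefficients. The supports of the functions $\hat w$ lie in a fixed compact set. Therefore every derivative of $u^0$ has $L_q$-norm $O(\eps)\|w\|_{L_q}$.

In $D_1^{2m}u_k+c^kVu_k$, the terms in which no derivative falls on $\chi$ or $\phi$ cancel, apart from those containing $u^0$. Each of the other terms carries a factor $\eps$, involves only $Jv_k$, and is supported in $|x_1|\le2/\eps$. As $Jv$ is bounded,
\[
\limsup_{k\to\infty}\|D_1^{2m}u_k+c^kVu_k\|_{L_q}\le C\eps^{1-1/q}\|w\|_{L_q},
\]
with $C$ independent of $\eps$. For fixed $\eps$, the functions $Vu_k$ are dominated by a fixed $L_q$-function, so $(\hat c^k-c^k)Vu_k\to0$ in $L_q$. The last term of \eqref{eq:scaled} also tends to zero.

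On the left-hand side of \eqref{eq:scaled} we keep only $u_t$, $\lambda u$, and the purely tangential derivatives, and expand them in the same way. Letting $k\to\infty$ and dividing by $\|w\|_{L_q}$, we find
\[
(|\tau|+\lambda+|\xi|^{2m})\|v\|_{L_q(|x_1|<1/\eps)}\le C\eps^{1-1/q}.
\]
Letting $\eps\to0$ gives $v=0$, a contradiction.

For an interior limit and $z=0$, we used \eqref{eq:adn} only with $\lambda=0$ and only for functions vanishing near the boundary. Such functions can be approximated in $\bW$ by elements of $C_0^\infty(\cO)$. This proves the second assertion.
\end{proof}

\section{Sharp ellipticity conditions}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The hypotheses are preserved by averaging. So, to prove (H), we may assume that $a^{ij}=a^{ij}(x_1)$. Given $\xi$, rotate the $x'$-coordinates so that $\xi=(|\xi|,0,\dots,0)$. Then only $a^{ij}$ with $i,j\le2$ occur, and they satisfy the same hypotheses. In what follows $\|\cdot\|$ is the norm of $L_2(I)$. Under either boundary condition, $\langle D_1^2v,v\rangle=\|D_1v\|^2$.

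\emph{Part \textup{(i)}, $\Lambda<3+2\sqrt2$.} Divide the equation by $(\Lambda+1)/2$. We may then assume that $(a^{ij})=\mathrm{Id}+(e^{ij})$, where the operator norm of $(e^{ij})$ is at most
\[
\mu=\frac{\Lambda-1}{\Lambda+1}<\frac1{\sqrt2}.
\]
Put $w_{11}=D_1^2v$, $w_{12}=w_{21}=|\xi|D_1v$, $w_{22}=|\xi|^2v$, and $H=D_1^2+|\xi|^2$. For fixed $i$, the vector $\sum_je^{ij}w_{ij}$ is the $i$th block of the matrix $(e^{ij})$ applied to $(w_{i1},w_{i2})$. Hence
\[
\Big|\sum_{i,j}e^{ij}w_{ij}\Big|\le\mu\sum_{i=1}^2\big(|w_{i1}|^2+|w_{i2}|^2\big)^{1/2}\le\sqrt2\,\mu\Big(\sum_{i,j}|w_{ij}|^2\Big)^{1/2}.
\]
Moreover $\sum_{i,j}\|w_{ij}\|^2=\|Hv\|^2$, and $\|(z+H)v\|^2\ge|z|^2\|v\|^2+\|Hv\|^2$ for $\re z\ge0$. Therefore
\[
\|zv+A(x_1,D_1,\xi)v\|\ge(1-\sqrt2\,\mu)\big(|z|^2\|v\|^2+\|Hv\|^2\big)^{1/2},
\]
which implies (H).

\emph{Part \textup{(i)}, $\Lambda=3+2\sqrt2$.} Let $s=\sgn\sin(1/(x_1-1))$ and
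\[
a^{11}=\begin{pmatrix}3&s\\ s&1\end{pmatrix},\qquad a^{22}=\begin{pmatrix}1&s\\ s&3\end{pmatrix},\qquad a^{12}=a^{21}=0.
\]
If $d>2$ or $N>2$, complete $(a^{ij})$ by $2\,\mathrm{Id}$. The extreme eigenvalues are $2\pm\sqrt2$, and their ratio is $3+2\sqrt2$. So a constant multiple of this operator has the required form. For the basis vectors $\mathbf e_1,\mathbf e_2$ of $\C^N$ we have
\[
(a^{11})^{-1}a^{22}\mathbf e_1=s\,\mathbf e_2.
\]
As $\varrho\to0$, the function $s(1+\varrho x_1)=\sgn\sin(1/(\varrho x_1))$ tends weakly$^*$ to zero. Thus, for an interior limit with $h_k=1$, the constant function $v=\mathbf e_1$ solves $\ell_{\bar c}(\xi,0)v=0$ with $\xi=(1,0,\dots,0)$. Now apply Proposition \ref{prop:nec}.

\emph{Part \textup{(ii)}, $\theta<\pi/4$.} We may assume $a^{12}=a^{21}$. Write $e^{i\pi/4}(a^{ij})_{i,j\le2}=E+iF$ with real symmetric $E$ and $F$. Both are bounded below by $\delta\sin(\pi/4-\theta)\,\mathrm{Id}$. With $b_1=a^{12}/a^{11}$ and $b_2=a^{22}/a^{11}$, a direct computation gives
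\[
\re b_2-|b_1|^2=\frac{\det E+\det F}{|a^{11}|^2}\ge\delta_1>0.
\]
For $z\ge0$ it follows that
\begin{align*}
\re\langle\ell_c(\xi,z)v,v\rangle
&\ge\int_I\big(|D_1v|^2-2|b_1||\xi||D_1v||v|+(|\xi|^2\re b_2+z\re c_0)|v|^2\big)\,dx_1\\
&\ge\delta_2\big(\|D_1v\|^2+(|\xi|^2+z)\|v\|^2\big),
\end{align*}
where $\delta_1,\delta_2>0$ depend only on $d,\delta,K,\theta$. This bounds $v$ and $D_1v$ as required in (H), and the equation bounds $D_1^2v$.

\emph{Part \textup{(ii)}, $\theta=\pi/4$.} With the same $s$, let
\[
A=e^{i\pi s/4}D_1^2+e^{-i\pi s/4}(D_2^2+\dots+D_d^2).
\]
The normalized coefficient of $D_2^2$ is $-is$, whose limit at $h_k=1$ is zero. So $v=1$ solves the limit equation with $z=0$, and Proposition \ref{prop:nec} applies again.
\end{proof}

For real scalar equations this averaging mechanism is not available, because positive monic polynomials form a convex set. We use a periodic solution instead.

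\begin{lemma}\label{lem:quartic}
There is a periodic, piecewise constant family $\Pi(x;\zeta)$, $x\in\R$, of real monic quartic polynomials, positive for $\zeta\in\R$, such that $\Pi(x;D)w=0$ has a nonzero periodic solution $w\in W^4_\infty(\R)$.
\end{lemma}

\begin{proof}
Let $L=4\pi$, and let $\Pi$ be a family of real monic quartics on $(0,L)$. For $y=(y_0,\dots,y_3)=(w,Dw,D^2w,D^3w)$, the equation reads $y'=iM(x)y$ with a real matrix $M$. Let $\Phi$ be the matrix taking $y(0)$ to $y(L)$, and let $\mathcal D(\Pi)=\det(\im\Phi)$, where the imaginary part is taken entrywise.

If $\mathcal D(\Pi)=0$, there is a nonzero solution for which $y(0)$ and $y(L)$ are real. Extend $\Pi$ evenly and set $y(-x)=\overline{y(x)}$. This gives a solution on $[-L,L]$ with $y(-L)=y(L)$, hence a $2L$-periodic one. So it suffices to find two positive piecewise constant families for which $\mathcal D$ has opposite signs. Indeed, $\mathcal D$ then vanishes at a convex combination of them.

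Let $\Pi_1=\zeta^4$ on $(0,L)$. Let $\Pi_2=\zeta^4$ on $(0,3\pi)$ and $\Pi_2=\zeta^2(\zeta-1)^2$ on $(3\pi,L)$. The families
\[
\Pi_{\nu,\eps}=\Pi_\nu+\eps+\eps^{-1}1_{(L-\eps,L)},\qquad\nu=1,2,
\]
are positive. As $\eps\to0$, the matrix $\Phi$ of $\Pi_{\nu,\eps}$ converges to that of $\Pi_\nu$ followed by the map $y_3\mapsto y_3-iy_0$. Both $\Pi_1$ and $\Pi_2$ have the solutions $w=1$ and $w=ix$. Hence the first two columns of the limit of $\im\Phi$ are $(0,0,0,-1)^T$ and $(L,0,0,0)^T$.

For the other two columns, $\psi=D^2w$ solves a second-order equation. Let $\psi_a$ and $\psi_b$ be its solutions with $(\psi,D\psi)(0)=(1,0)$ and $(0,1)$. For these columns $\im y_1(L)=\re\int_0^L\psi\,dx$. Up to a nonzero factor which does not depend on $\nu$, the limit of $\mathcal D(\Pi_{\nu,\eps})$ is therefore
\[
\mathcal D_\nu=\det\begin{pmatrix}\re\int_0^L\psi_a\,dx&\re\int_0^L\psi_b\,dx\\[2pt] \im\psi_a(L)&\im\psi_b(L)\end{pmatrix}.
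\]
For $\Pi_1$ we have $\psi_a=1$ and $\psi_b=ix$, so $\mathcal D_1=L^2>0$. For $\Pi_2$ these formulas hold on $(0,3\pi)$, while for $x=3\pi+\sigma$ with $0<\sigma<\pi$,
\[
\psi_a=e^{i\sigma}(1-i\sigma),\qquad\psi_b=3\pi i\,\psi_a+i\sigma e^{i\sigma}.
\]
Using $\int_0^\pi e^{i\sigma}d\sigma=2i$ and $\int_0^\pi\sigma e^{i\sigma}d\sigma=i\pi-2$, we obtain
\[
\mathcal D_2=\det\begin{pmatrix}4\pi&-13\pi\\ \pi&-4\pi\end{pmatrix}=-3\pi^2<0.
\]
Thus $\mathcal D(\Pi_{1,\eps})$ and $\mathcal D(\Pi_{2,\eps})$ have opposite signs for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
Take $\Pi$ and $w$ from Lemma \ref{lem:quartic}, with period $2L$. Let $a^0(x_1)$ be the coefficients of the symbol
\[
\zeta_2^4\,\Pi(x_1;\zeta_1/\zeta_2)\,(\zeta_1^2+\zeta_2^2)^{m-2}+\zeta_3^{2m}+\dots+\zeta_d^{2m}.
\]
They are real and take finitely many values, the symbol is uniformly elliptic, and $a^0_*=1$. The periodic function $v=(D_1^2+1)^{2-m}w$ is a nonzero solution of the corresponding ordinary differential equation with $\xi=(1,0,\dots,0)$ and $z=0$.

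Set $a(x_1)=a^0(4^kx_1)$ for $2^{-k}\le x_1<2^{1-k}$, $k\ge1$, and $a=a^0$ elsewhere. Let $\varrho_k=4^{-k}$, and let $h_k$ be a point of $2L\varrho_k\mathbb Z$ nearest to $\frac32\,2^{-k}$. Then $h_k/\varrho_k\to\infty$, and $a(h_k+\varrho_kx_1)=a^0(x_1)$ on any bounded interval once $k$ is large. So the normalized coefficients of $a^0$ are an interior limit, and Proposition \ref{prop:nec} finishes the proof.
\end{proof}

\end{document}
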